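\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\theenumi{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Orientations for pseudoholomorphic quilts via Fourier series}
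\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wehrheim and Woodward on coherent
orientations for moduli spaces of pseudoholomorphic quilts, including the
signs for gluing and for composition of Lagrangian correspondences. The
orientations come from an explicit deformation of the seam conditions,
written in Fourier series, to a complex linear condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quilted Floer cohomology \cite{quiltfloer,quilts} is defined by counting
pseudoholomorphic quilts. To count over the integers one needs orientations
of the moduli spaces that behave predictably under gluing and under
composition of Lagrangian correspondences. Wehrheim and Woodward
\cite{orient} constructed such orientations and computed the signs. In this
paper we give a shorter proof of their theorem.

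The setting is as follows. A \emph{quilted surface} $\ul S$ consists of
Riemann surfaces $S_p$ with strip-like ends, the \emph{patches}, some of
whose boundary components are identified in pairs along \emph{seams}. Its
quilted ends are ordered. The patches are labelled by symplectic manifolds
$\ul M$, and the seams and remaining boundary components by Lagrangian
correspondences and submanifolds $\ul L$. Let $\M(\ul M,\ul L,\ul x)$ be the
space of pseudoholomorphic quilts with these labels and with nondegenerate
limits $\ul x$. It is \emph{regular} if the linearized operator $D_u$ is
onto at every point $u$; an orientation is then a continuous choice of
orientations of the lines $\det(D_u)$. A \emph{coloring} assigns $0$ or $1$
to each patch so that the two sides of every seam differ.

\begin{maintheorem}[Wehrheim--Woodward]\label{thm:main}
Let $\M(\ul M,\ul L,\ul x)$ be regular. A coloring of $\ul S$, relative spin
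structures on $\ul L$, orientations of the ends, and orderings of the patches
and boundary components determine an orientation of $\M(\ul M,\ul L,\ul x)$.
Gluing of ends, gluing at nodes and composition of seam conditions, when
compatible with the colorings, change the orientations of the determinant
lines by universal signs. These are given in Theorem~\ref{thm:glue},
Corollary~\ref{cor:signs} and Propositions~\ref{prop:compose}
and~\ref{prop:collapse}.
\end{maintheorem}

The signs are those of \cite[Lemma 4.4.5, Propositions 4.6.3 and
6.5.2]{orient}; see Remark~\ref{rem:compare} for the conventions.

The proof in \cite{orient} deforms each seam condition to a product, shows
that the outcome is independent of the deformation, pinches off a disk at
each boundary circle, and quotes \cite{fooo} for the dependence on the spin
structure. We replace these steps by one formula. A frame of the seam
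conditions turns the boundary values of a section into a function $f$ on the
boundary circles, and the seam conditions say that $f$ is real. In Fourier
coefficients this is the case $\rho=1$ of
\[
 f_0=\rho v,\qquad f_k=\rho\,\ol{f_{-k}}\quad(k\ge1),\qquad v\in\R^n .
\]
At $\rho=0$ the condition is complex linear and $v$ is free. Thus the
determinant line is oriented by one copy of $\R^n$ for each circle. The
orientation is defined for all seam conditions at once, so there is no choice
of splitting to compare. The gluing signs then follow from the Koszul rule
and two computations, on a disk and on an annulus. We use no result of
\cite{orient} and no earlier orientation theorem. Apart from standard
Fredholm theory, the only input is the nonlinear strip shrinking theorem,
which involves no signs and enters only in Proposition~\ref{prop:collapse}.

Coherent orientations go back to Floer--Hofer \cite{fh}. For Lagrangian
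boundary conditions they are constructed by Fukaya--Oh--Ohta--Ono \cite{fooo}
and developed in \cite{ees,seidel,solomon,cz}; Sheridan
\cite[Appendix B]{sheridan} gives an account in terms of graded lines, and
Fukaya \cite{fukaya} another treatment of correspondences. Our deformation is
a linear counterpart of the pinching in \cite{fooo}, and its endpoint is the
boundary condition of Atiyah--Patodi--Singer \cite{aps}. The description of
boundary circles and necks by Fourier modes is familiar from
\cite{ps,segal}. From \cite{orient} we borrow the caps at the ends, the
normalization for the colors, and the idea of deforming a pair of seam
conditions to their composition plus an antidiagonal.

\section{Cauchy-Riemann operators}

\subsection{Determinant lines}

The determinant line of a real Fredholm operator $T$ is
$\det(T)=\Lambda^{\max}(\coker(T)^\vee)\otimes\Lambda^{\max}\ker(T)$, graded
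by the parity of the index. We use the following standard facts
\cite{zinger}. Determinant lines form a line bundle over any continuous
family, so homotopies transport orientations. A map of operators inducing
isomorphisms on kernels and cokernels identifies their determinant lines,
continuously in families. Complex linear operators are even and canonically
oriented, compatibly with complex linear maps and homotopies. Finally,
$\det(T\oplus T')\cong\det(T)\otimes\det(T')$, associatively and graded
commutatively.

We write a product of orientations as a \emph{word}, whose factors are its
\emph{letters}. Exchanging adjacent letters $x,y$ costs the Koszul sign
$(-1)^{|x||y|}$. Dual bases are oriented in reverse order. If $T$ acts
between spaces with bases $e_1,\dots,e_l$ and $f_1,\dots,f_m$ by $Te_j=f_j$
for $j\le k$ and $Te_j=0$ for $j>k$, then the linear homotopy from $0$ to $T$
acts by
\begin{equation}\label{eq:finite}
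(f_m^\vee\wedge\dots\wedge f_1^\vee)\otimes(e_1\wedge\dots\wedge e_l)
\mapsto
(f_m^\vee\wedge\dots\wedge f_{k+1}^\vee)\otimes(e_{k+1}\wedge\dots\wedge e_l).
\end{equation}

\subsection{Framed problems}

Let $S$ be a possibly disconnected Riemann surface with boundary and
strip-like ends. Let $E\to S$ be a complex vector bundle, whose rank $n\ge1$
may depend on the component, and $D$ a real Cauchy-Riemann operator on $E$.

\begin{definition}
\begin{enumerate}
\item (Seams) A \emph{seam} $\sigma$ is a finite ordered collection of
disjoint circles or closed, possibly unbounded, arcs in $\partial S$. These
are its \emph{sheets}, and they are identified with one another by real
analytic diffeomorphisms that \emph{preserve} the boundary orientation. We
write $E_\sigma$, $\C^\sigma$, $\R^\sigma$ for the direct sums over the
sheets of $E$, $\C^n$, $\R^n$.
\item (Frames) Fix finitely many disjoint seams. A \emph{frame} $g$ consists
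of a complex trivialization $E_\sigma\to\C^\sigma$ over each seam and a
trivialization of $E$ over the rest of $\partial S$. Near the endpoints of a
seam the former must be block diagonal and continue the latter smoothly.
\item (Framed problems) A frame converts the boundary values of a section
$\xi$ into a function $g\xi:\partial S\to\C^n$. The \emph{framed problem}
$(D,g)$ is the restriction of $D$ to sections for which $g\xi$ is real.
\end{enumerate}
\end{definition}

Superimposing the sheets shows that a framed problem is locally an ordinary
problem with totally real boundary condition $F_\sigma=g^{-1}(\R^\sigma)$. On
the ends we assume that the $F_\sigma$ are constant and Lagrangian and that
$D$ is asymptotic to $\partial_s+A$, with $A$ self-adjoint and invertible.
The problem is then Fredholm from $H^1$ to $L^2$. When gluing, we cut off the
decaying terms so that $D=\partial_s+A$ far out; this is a contractible
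choice.

\begin{example}[Colored quilts]\label{ex:quilt}
Consider a Cauchy-Riemann operator on a colored quilt, omitting patches of
rank zero. On the patches of color $1$, reverse the complex structures of
both the surface and the bundle. The real operator does not change. The seam
maps now preserve orientation, and each seam condition is a totally real
subbundle $F_\sigma\subset E_\sigma$. A true boundary component is a seam
with one sheet. If the $F_\sigma$ are oriented, then orientation preserving
trivializations $F_\sigma\to\R^\sigma$ exist and complexify to a frame. We
call such frames \emph{positive}.
\end{example}

A \emph{node} is a pair $(w_-,w_+)$ of interior points, of boundary points,
or of points on seams, with an identification of the fibers of $E$, sheet by
sheet, under which the frames agree. Sections of the nodal problem have
matching values, which lie in $W=E_{w_\pm}$ for an interior node and in
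$W=F_{w_\pm}\cong\R^\sigma$ otherwise. The nodal problem has the same kernel
and cokernel as $\xi\mapsto(\xi(w_+)-\xi(w_-),D\xi)$, acting on $W^{1,p}$
sections with $p>2$. Scaling the first component to zero identifies its
determinant line with $\Lambda^{\max}(W^\vee)\otimes\det(D)$. So each sheet
of a boundary node contributes a letter $w$ of parity $n$, the orientation
dual to that of $\R^n$. An interior node contributes the complex orientation
of $W^\vee$, an even letter which we omit.

\subsection{Gluing}

Gluing two ends or smoothing a node inserts a neck $[-\tau,\tau]\times Y$,
where $Y$ is a circle or a union of intervals, on which $D=\partial_s+A$. For
a node we first make $D$ trivial and $g$ constant nearby, so that $\ker A=W$.
Write $D_\tau$ for the glued problem and $D_\infty$ for the original one.

\begin{lemma}[Gluing isomorphism]\label{lem:neck}
The kernels and cokernels of $D_\tau$, $0<\tau\le\infty$, are those of a
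continuous family of Fredholm operators.
\end{lemma}

\begin{proof}
The complement $S^\circ$ of the neck is independent of $\tau$. A section
$\xi\in H^1(S^\circ)$ has traces $\xi^\pm$ at $s=\pm\tau$, which range over
the domain $\mathcal H$ of $|A|^{1/2}$. Let $\Pi_{\ge0},\Pi_{<0}$ be the
spectral projections of $A$. Expanding in eigenvectors shows that $\xi$
extends over the neck by a solution, necessarily unique, if and only if
\[
 B_\tau\xi:=\Pi_{\ge0}\bigl(\xi^+-e^{-2\tau|A|}\xi^-\bigr)
 +\Pi_{<0}\bigl(\xi^--e^{-2\tau|A|}\xi^+\bigr)=0 .
\]
For $\tau=\infty$ we read $e^{-2\tau|A|}$ as the projection to $\ker A$, and
the condition says that $\xi$ extends by solutions over the two half-infinite
necks, with equal limits. The map $B_\tau$ is onto $\mathcal H$, and $D_\tau$
is onto the forms on the neck. Hence both $D_\tau$ and the operator
$(D,B_\tau)$ on $S^\circ$ have the same kernel and cokernel as
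$D:\ker B_\tau\to L^2(S^\circ)$. Finally $B_\tau$ is norm continuous for
$0<\tau\le\infty$.
\end{proof}

The resulting isomorphism $\det(D_\infty)\to\det(D_\tau)$ is the usual gluing
isomorphism: after stabilization by forms supported in $S^\circ$, both match
kernel elements that are close on $S^\circ$. It is continuous in parameters,
respects direct sums, and preserves complex orientations. Gluings of
different necks commute, since their lengths can be varied simultaneously.
The proof makes no use of the form of the boundary condition away from the
neck.

\section{Orientations from frames}

In this section $S$ is compact.

\subsection{The Fourier deformation}

Parametrize each boundary circle positively by $\theta\in\R/2\pi\Z$. For
$f=\sum f_ke^{ik\theta}$ let $Pf$ be the sum of the terms with $k\ge0$ and
$Qf=f-Pf$. Let $V=\bigoplus_j\R^{n_j}$, with one summand for each circle, be
the space of locally constant real functions on $\partial S$. Then $f$ is
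real if and only if $Pf=v+\ol{Qf}$ for some $v\in V$. Let $D^{(\rho)}$ be $D$
with its antilinear part multiplied by $\rho\in[0,1]$, and define
\begin{gather*}
 \DD_\rho:V\oplus H^1(S,E)\to
 L^2(S,\Lambda^{0,1}\otimes E)\oplus PH^{1/2}(\partial S,\C^n),\\
 \DD_\rho(v,\xi)=\bigl(D^{(\rho)}\xi,\ Pf-\rho(v+\ol{Qf})\bigr),
 \qquad f=g\xi .
\end{gather*}
The second component of $\DD_1$ is onto, so $\DD_1$ has the same kernel and
cokernel as $(D,g)$. The operator $\DD_0$ is the direct sum of $V\to0$ and a
complex linear operator.

\begin{lemma}\label{lem:fredholm}
The operators $\DD_\rho$ are Fredholm. They depend continuously on $\rho$,
$D$, $g$ and the parametrization of $\partial S$.
\end{lemma}

\begin{proof}
The projection $P$ is given by the Cauchy kernel, whose singularity is
invariant under orientation preserving changes of variable. Hence
reparametrizing changes $P$ by a smoothing operator that depends continuously
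on the parametrization. For the same reason, and since $P$ commutes with
smooth functions up to smoothing operators, $Qg-gQ$ is compact in any
trivialization of $E|_{\partial S}$; compare \cite[Chapter 6]{ps}. This is
where the seams must preserve orientation.

On the unit disk we have $\|Q\zeta\|_{H^{1/2}}\le C\|\ol\partial\zeta\|_{L^2}$,
because $\ol\partial:H^1\to L^2$ is onto and $Q$ kills the boundary values of
its kernel. Applying this to $\xi$, cut off to a collar of each circle, gives
$\|Qg\xi\|_{H^{1/2}}\le C\|D^{(\rho)}\xi\|_{L^2}+\|K\xi\|$ with $K$ compact.
Therefore $\|\DD_1x\|\le C\|\DD_\rho x\|+\|K'x\|$ with $K'$ compact. Since
$\DD_1$ is Fredholm, each $\DD_\rho$ has finite-dimensional kernel and closed
range. The index of such operators is locally constant, so all are Fredholm.
\end{proof}

\begin{definition}[Fourier orientation]
Let $c_j$ be the standard orientation of $\R^{n_j}$, the \emph{letter} of the
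$j$-th boundary circle. The word $c_1\cdots c_m$ and the complex orientation
together orient $\DD_0$. Transport along $\DD_\rho$ gives an orientation of
$(D,g)$, which we also denote by $c_1\cdots c_m$.
\end{definition}

This orientation is independent of the parametrization and continuous in
families. It is multiplicative under disjoint unions, and under a direct sum
of bundles each $c_j$ is the product of the letters of the summands. For the
trivial problem on the disk, $\DD_\rho$ is onto with kernel $\{(v,\rho v)\}$,
so $c_1$ is the standard orientation of the constants $\R^n$.

\subsection{Change of frame}

The next lemma corresponds to \cite[Proposition 8.1.16]{fooo}.

\begin{lemma}\label{lem:flip}
Let $h$ be a loop in $GL^+(\R^\sigma)$ along a seam $\sigma$, equal to the
identity near any endpoints, and homotopic to one full rotation of a plane.
Then the frames $g$ and $hg$ give opposite orientations.
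\end{lemma}

\begin{proof}
After adding a trivial bundle of rank two and deforming $h$, we may assume
that $h$ rotates the first two coordinates of one sheet. After a homotopy
along the circle containing that sheet, it rotates them by the angle
$\theta$. Put $a=f^1+if^2$, $b=f^1-if^2$ and $u=v^1+iv^2$, where $f=g\xi$. Up
to a complex linear change of coordinates, the corresponding components of
$\DD_\rho$ for the frame $g$ are
\[
 a_k-\rho\,\ol{b_{-k}}\ \ (k\ge1),\quad b_k-\rho\,\ol{a_{-k}}\ \ (k\ge1),
 \quad a_0-\rho u,\quad b_0-\rho\ol u .
\]
The frame $hg$ replaces $a,b$ by $e^{i\theta}a,e^{-i\theta}b$, so its
components are
\[
 a_k-\rho\,\ol{b_{-k}}\ \ (k\ge0),\quad b_k-\rho\,\ol{a_{-k}}\ \ (k\ge2),
 \quad a_{-1}-\rho u,\quad b_1-\rho\ol u .
\]
Deform $b_0-\rho\ol u$ linearly to $b_0-\ol u$ in the first list, and
$a_{-1}-\rho u$ to $a_{-1}-u$ in the second, and use these components to
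eliminate $u$. Both lists become
\[
 a_k-\rho\,\ol{b_{-k}}\ \ (k\ge0),\qquad b_k-\rho\,\ol{a_{-k}}\ \ (k\ge1).
\]
The two deformations have finite rank and are constant at $\rho=1$. At
$\rho=0$ they and the eliminations are complex linear, provided that the
plane $(v^1,v^2)$ has complex coordinate $\ol u$ in the first case and $u$ in
the second. These two complex structures orient the plane oppositely.
\end{proof}

\subsection{Smoothing a node}

\begin{proposition}\label{prop:node}
Smoothing an interior node preserves the Fourier orientation. Smoothing a
boundary node of rank $n$ acts by one of the following moves, the other
letters being unchanged. If $w_\pm$ lie on different circles $c_\pm$, which
merge into $c$, then
\begin{equation}
 c_-\,w\,c_+\mapsto c. \tag{M}
\end{equation}
If they lie on one circle $c$, which splits into $c'$ and $c''$ with $c'$
containing the arc from $w_-$ to $w_+$, then
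\begin{equation}
 c\,w\mapsto(-1)^{n(n-1)/2}\,c'c''. \tag{S}
\end{equation}
For a node on a seam these moves are applied to each sheet in turn.
\end{proposition}

\begin{proof}
For an interior node, Lemma~\ref{lem:neck} applies to all $\DD_\rho$ at once.
At $\rho=0$ gluing is the identity on $V$ and is complex linear on the other
summand. This proves the first claim.

For a boundary node, the sign is unchanged by deformations of the nodal
problem. The block diagonal subgroup of $GL(\C^\sigma)$ is connected and
surjects on $\pi_1$. So we may make $g$ block diagonal, first at $w_\pm$ and
then along the remaining arcs. The sheets now decouple, and $g$ is a
trivialization of $E|_{\partial S}$. Make $D$ trivial on a collar of
$\partial S$ and stretch the collar. The problem is then obtained from a
closed surface and trivial disks by smoothing interior nodes. By the first
claim, and since gluings commute, it suffices to treat trivial disks.

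\emph{Two disks.} The kernels consist of constants, the cokernels vanish, and
the matching map is $(x_-,x_+)\mapsto x_+-x_-$. By \eqref{eq:finite},
$w\,c_+c_-\mapsto c$. This is (M), since $w\,c_+$ is even.

\emph{One disk.} First let $n=1$. Choose a real function $\phi$ on the disk,
equal to $0$ near $w_-$ and to $1$ near $w_+$. Before and after gluing, the
kernel consists of the constants and the cokernel is spanned by
$\omega=\ol\partial\phi$, so gluing preserves $\omega^\vee\otimes1$. The
operator $(\xi(w_+)-\xi(w_-),\ol\partial\xi)$ takes $\phi$ to $(1,\omega)$.
Hence $w\,c=-\omega^\vee\otimes1$, that is, $c\,w=\omega^\vee\otimes1$.

Write the glued annulus as $[0,\ell]\times\R/2\pi\Z$, with coordinate
$z=x+iy$ and $c'=\{x=\ell\}$. The closed form $d\phi$ has period $1$ on $c'$.
So in the cokernel $\omega$ is a positive multiple of
$(dy)^{0,1}=\frac i2\,d\ol z$. Now separate variables in $\DD_\rho$. For
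$k\ge1$ the modes $\pm k$ form a summand of index zero. An element
$pe^{kz}+qe^{-kz}$ of its kernel satisfies
$pe^{k\ell}=\rho\,\ol q\,e^{-k\ell}$ and $q=\rho\,\ol p$, and so vanishes.
These summands are invertible for all $\rho$ and contribute no sign. Writing
$(0,1)$-forms as $\frac12\eta\,d\ol z$, the zero mode is
\[
 (v',v'',\xi)\mapsto
 \bigl(\partial_x\xi,\ \xi(\ell)-\rho v',\ \xi(0)-\rho v''\bigr).
\]
Its restriction to $\xi$ is a complex linear injection, whose cokernel is
identified with $\C$ by $(\eta,a',a'')\mapsto a'-a''-\int_0^\ell\eta\,dx$.
The quotient operator is $\R^2\to\C$, $(v',v'')\mapsto\rho(v''-v')$. By
\eqref{eq:finite}, $c'c''=-i^\vee\otimes1$, where $i^\vee$ is dual to the
class of $i$ in $\C/\R$. The form $\omega$ corresponds to a positive multiple
of $-i$. Therefore $c'c''=\omega^\vee\otimes1=c\,w$.

In rank $n$, with superscripts for the rank one summands,
\[
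 c\,w=c^1\cdots c^n\,w^n\cdots w^1=\prod_j(c^jw^j)\mapsto
 \prod_j(c'^jc''^j)=(-1)^{n(n-1)/2}c'c''. \qedhere
\]
\end{proof}

\section{Orientations for quilted operators}

We now consider colored quilts as in Example~\ref{ex:quilt}, with oriented
seam conditions. We allow seams with more than two sheets, which occur in
Section~\ref{sec:compose}. A quilted end $e$ is an ordered list of strips; it
is \emph{incoming} or \emph{outgoing} according as $s\to-\infty$ or
$s\to+\infty$. Let $R_e$ be the sum of the ranks of its strips.

\subsection{Relative spin structures and ends}

A \emph{relative spin structure} consists of a $\Z_2$-valued \v Cech
$2$-cocycle on each patch, its \emph{background}, and lifts of the transition
functions of each $F_\sigma$ to the spin group, whose coboundary is the sum
of the backgrounds of the sheets. A trivialization of the backgrounds, that
is, a $1$-cochain bounding them, turns these lifts into spin structures.

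\begin{definition}\label{def:end}
\begin{enumerate}
\item (Caps) Let $e$ be an end with $k$ strips. Trivialize $E$ and the
backgrounds on each strip, so that $D=\partial_s+i\partial_t+H(t)$. For each
seam running into $e$, choose a positive frame $g(1)$ of the limit of
$F_\sigma$ and a lift of it to the spin structure. Choose also a path
$g(\lambda)$ of complex isomorphisms from the block diagonal one $g(0)$,
given by the trivializations, to $g(1)$. A function $\lambda:\R\to[0,1]$ then
defines a framed problem on $k$ infinite strips,
\[
 \partial_s+i\partial_t+\lambda(s)H(t)\quad\text{with frame}\quad g(\lambda(s)).
\]
Where $\lambda=0$ the strips are trivial and decoupled, so an end on which
$\lambda=0$ can be filled in by $k$ boundary points. The \emph{cap} $D_e^\pm$
is the problem with $\lambda=1$ near $\pm\infty$ and $\lambda=0$ near the
other end, filled in.
\item (Orientations of ends) An \emph{orientation of $e$} consists of these
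choices and an orientation $d_e^-$ of $D_e^-$. Gluing $D_e^+$ to $D_e^-$ and
shrinking $\lambda$ to zero gives $k$ trivial disks, with letters $c^e_i$. We
define the orientation $d_e^+$ of $D_e^+$ by
\begin{equation}\label{eq:compat}
 d_e^+d_e^-\mapsto c^e_1\cdots c^e_k .
\end{equation}
\end{enumerate}
\end{definition}

Suppose that all ends are oriented, and choose a positive frame $g$ equal to
$g(1)$ on the ends. On each end, deform $\lambda\equiv1$ to a function that
dips to zero on a long interval. The resulting problem is obtained by
smoothing boundary nodes from the caps and a compact framed problem, the
\emph{closed-off problem}. At each node put $w_-$ on the side of smaller $s$.
Let $\gamma_e=w_{e,k}\cdots w_{e,1}$ be the word of the nodes at $e$. Let
$\cc$ be the word of the circles of the closed-off problem, in the order
given by the orderings of the patches and their boundary components. For a
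connected quilt define
\begin{equation}\label{eq:word}
 o(D)=(-1)^{\df(g)+\nu}
 \prod_{e\text{ incoming}}(d_e^-\gamma_e)\ \cdot\ \cc\ \cdot
 \prod_{e\text{ outgoing}}\gamma_e\ \cdot\prod_{e\text{ outgoing}}d_e^+ .
\end{equation}
Here $\nu=\sum_p n_p(m_p-\chi_p)/2$, summed over the closed-off patches of
color $1$, with rank $n_p$, $m_p$ boundary circles and Euler characteristic
$\chi_p$. The \emph{defect} $\df(g)\in\Z_2$ is defined as follows. Trivialize
the backgrounds away from a finite set $Z$ of interior points, extending the
trivializations on the ends. Then $\df(g)$ is the number of points of $Z$
over which the trivialization does not extend, plus the number of seams along
which $g$ has no lift to the spin structure agreeing with the chosen lifts on
the ends.

For a disconnected quilt we take the product over the components. For a nodal
quilt we orient the normalization and insert the letters of the nodes at the
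places given by the ordering; interior nodes carry the complex orientation of
the original, unreversed, structure.

\begin{proposition}[Orientations via relative spin structures]\label{prop:orient}
The orientation $o(D)$ is independent of the frame and of the trivialization
of the backgrounds. It varies continuously with the problem and the
orientations of its ends.
\end{proposition}

\begin{proof}
Two trivializations differ by a class in $H^1(S\setminus Z;\Z_2)$ relative to
the ends. Its values on the boundary components and on small circles around
$Z$ add up to zero, so $\df(g)$ is well defined. Up to homotopy, two positive
frames differ on each seam by a number of full rotations of a plane. Each
rotation reverses $\cc$, by Lemma~\ref{lem:flip}, and changes $\df(g)$ by
one. The remaining choices are contractible. All choices extend locally in
families, which gives continuity.
\end{proof}

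\subsection{The gluing signs}

In every gluing we assume that the colors, the seam conditions and the
relative spin structures match, and that glued ends carry the same
orientation.

\begin{theorem}[Behavior under gluing]\label{thm:glue}
The sign of a gluing isomorphism is found by transforming the word
\eqref{eq:word}, without its prefactor, into the word of the glued quilt. One
permutes letters by the Koszul rule and applies the following moves.
\begin{enumerate}
\item For an interior node, no move.
\item For a node on the boundary or on a seam, {\rm (M)} or {\rm (S)} once
for each sheet.
\item For a pair of ends $e$, on one component or on two, delete the even
subword $d_e^+d_e^-\gamma_e$, where $\gamma_e$ belongs to the incoming end.
Then apply {\rm (M)} or {\rm (S)} to each letter of the other $\gamma_e$,
viewed as a node with $w_-$ on the outgoing side.
\end{enumerate}
In {\rm (S)} the arc from $w_-$ to $w_+$ refers to the original orientation
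of the patch. In particular the signs depend only on the combinatorics of the
gluing, the orderings, the ranks and the parities of the caps, and not on the
colors.
\end{theorem}

\begin{proof}
Choose frames, lifts and trivializations of the backgrounds that agree at the
glued points or ends. The defect is then a sum over the arcs into which these
cut the seams, and over $Z$. Gluing only reconnects the arcs, so it preserves
the defect.

Smoothing a node commutes with attaching the caps, so for nodes we apply
Proposition~\ref{prop:node} to the closed-off problem. On a patch of color
$1$ that proposition refers to the reversed complex structures. Returning to
the original ones changes the letter of an interior node by $(-1)^n$. It also
exchanges $c'$ and $c''$ in (S), which costs $(-1)^n$, and leaves (M)
unchanged. These signs are cancelled by $\nu$, because $(m-\chi)/2$ increases
by one in the first two cases and is unchanged in the third. This proves (a)
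and (b).

For a pair of ends, the function $\lambda$ on the glued neck has two dips.
Flatten the bump between them. By \eqref{eq:compat} this replaces
$d_e^+d_e^-$ by $k$ trivial disks, each joined by nodes to both closed-off
sides. Smooth all these nodes and raise $\lambda$ to $1$; the result is the
closed-off problem of the glued quilt. The functions $\lambda$ form a convex
set and gluings commute, so this route computes the gluing isomorphism. Now
$c^e_1\cdots c^e_k\,\gamma_e$ is the product of the even pairs
$c^e_iw_{e,i}$. Smoothing the nodes on the incoming side absorbs each pair
into a circle, with no sign, by (M). The nodes on the outgoing side remain,
and (b) applies to them.
\end{proof}

\begin{corollary}[Values of the signs]\label{cor:signs}
\begin{enumerate}
\item An interior node has sign $+1$.
\item A boundary node listed between the two adjacent circles that it joins
has sign $+1$ if $w_-$ lies on the earlier one, and $(-1)^n$ otherwise. A
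node listed just after the single circle on which it lies has sign
$(-1)^{n(n-1)/2}$ if $c'$ is listed before $c''$, and $(-1)^{n(n+1)/2}$
otherwise. A node on a seam has the product of the signs of its two sheets.
\item Let $e$ be the last outgoing end of $\ul S_-$ and the first incoming
end of $\ul S_+$, where $\ul S_\pm$ are distinct components, and list the
remaining ends of $\ul S_-$ before those of $\ul S_+$. Put $R=R_e$ and
$N_\pm=|\cc_\pm|$. Let $\alpha=\sum_f(R_f+\Ind D_f^-)$ over the other
incoming ends of $\ul S_+$. Let $\beta=\sum_f(R_f+\Ind D_f^+)$ and
$d=\sum_f\Ind D_f^+$ over the other outgoing ends of $\ul S_-$. Let
$R_+=\sum_fR_f$ over the outgoing ends of $\ul S_+$. Then gluing at $e$ has
sign
\[
 (-1)^{\alpha\beta+d(R+R_+)}\,(-1)^{\alpha(N_-+R)+\beta(N_++R)}\,
 \kappa_{\rm merge},
\]
where $\kappa_{\rm merge}$ is the sign with which {\rm (M)} and {\rm (S)}
take $\cc_-\gamma_e\,\cc_+$ to the word $\cc$ of the glued quilt.
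\item\label{item:strips} For quilted strips with patches ordered by position,
gluing has sign $+1$. If such a strip is translation invariant and both ends
have the same orientation, then $o(D)$ is the canonical orientation of an
invertible operator.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) are immediate. In (c), the deletion leaves the word
\[
 \mathbf i_-\ \cc_-\ \mathbf g\ \gamma_e\ \mathbf d\ \mathbf i\ \cc_+\
 \mathbf g_+\ \mathbf d_+ .
\]
Here $\mathbf i_-,\mathbf i$ come from the remaining incoming ends of
$\ul S_-,\ul S_+$, while $\mathbf g,\mathbf g_+$ and $\mathbf d,\mathbf d_+$
are the nodes and caps of the remaining outgoing ends. The subwords
$\mathbf i,\mathbf g,\mathbf d,\mathbf g_+$ have parities
$\alpha,\beta+d,d,R_+$. Move $\mathbf i$ next to $\mathbf i_-$, then
$\mathbf d$ next to $\mathbf d_+$, then $\mathbf g$ next to $\mathbf g_+$.
The exponents are $\alpha(N_-+\beta+R)$, $d(N_++R_+)$ and $(\beta+d)(R+N_+)$,
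which add up as stated.

In (d), the deletion leaves $\cc_-\gamma_e\,\cc_+$ in the middle of the word.
The subword $\gamma_e\,\cc_+$ is the product of the even pairs
$w_{e,i}\,c_{+,i}$, and (M) absorbs each pair into $c_{-,i}$ with no sign.
Two copies of a translation invariant strip glue to the same strip, and this
gluing preserves canonical orientations. So the sign $\varsigma$ comparing
$o(D)$ with the canonical orientation satisfies $\varsigma^2=\varsigma$.
\end{proof}

\begin{remark}\label{rem:compare}
\begin{enumerate}
\item (Change of end orientation) Glue to an end a translation invariant
strip whose two ends carry different orientations. Its word is even, so it
can be inserted next to the letter of the cap, and the moves then produce no
sign. Hence changing the orientation of an end multiplies $o(D)$ by a sign
that depends only on that end and its two orientations.
\item (Comparison) Formula \eqref{eq:word} is the ordering convention of
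\cite{orient}, and Corollary~\ref{cor:signs} reproduces
\cite[Theorem 4.3.1, Lemma 4.4.5]{orient}. The first factor in (c) is the
sign $\dagger\diamondsuit$ there, and the rest is $\kappa$. Within
$\kappa_{\rm merge}$, reversing $\gamma_e$ gives their $K_1$, and placing
each node between its circles gives their $K_2$. The corrections for other
orderings, and for gluing two ends of one component, are instances of
Theorem~\ref{thm:glue}. We have fixed two conventions. The statement in
\cite{orient} does not specify where a node joining a circle to itself is
listed; putting it before the circle costs $(-1)^n$. Also, on a component
without boundary our defect is the degree of the background, and this factor
is needed for part (a).
\end{enumerate}
\end{remark}

\subsection{Composition of seam conditions}\label{sec:compose}

Let $D$ be a problem on a colored quilt $\ul S$, with Lagrangian seam
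conditions. Let $\sigma$ be a union of noncompact seams along which the
condition is a transverse composition $F_{02}=F_{01}\circ F_{12}$, through a
Hermitian bundle $E_1\to\sigma$ of rank $n_1$. Form $\ul S'$ by replacing
each seam of $\sigma$ with two strips of width $\delta$ carrying $E_1$, with
seam conditions $F_{01}$, the diagonal $\Delta$, and $F_{12}$. The coloring
extends to $\ul S'$. Let $D'$ equal $D$ on the old patches and, on the new
strips, $\partial_s+i\partial_t$ plus a term that is bounded independently of
$\delta$ and tends to zero on the ends.

Superimpose the two strips and write $E_1\oplus\ol{E_1}=\Delta\oplus\Delta^\perp$,
with $\Delta^\perp$ the antidiagonal. A section on $\ul S'$ is then a section
$\xi$ on the old patches together with a section $\eta=(a,b)$ of
$\Delta\oplus\Delta^\perp$ on $\sigma\times[0,\delta]$, such that
$b(s,\delta)=0$ and $(\xi,a,b)(s,0)\in F_{01}\oplus F_{12}$. Transversality
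says that $b$ maps $F_{01}\oplus F_{12}$ onto $\Delta^\perp$, and the kernel
then projects isomorphically to $F_{02}$. So for suitable bundle maps
$\phi,\psi,\psi'$ we have $F_{01}\oplus F_{12}=F^1$, where
\begin{equation}\label{eq:Fr}
 F^r=\{(x+r\phi b,\ r\psi x+r^2\psi'b,\ b)\ :\ x\in F_{02},\ b\in\Delta^\perp\},
 \qquad r\in[0,1].
\end{equation}
For $r>0$ this is the image of $F^1$ under the symplectic map
$(\xi,a,b)\mapsto(\xi,ra,b/r)$, and $F^0=F_{02}\oplus\Delta^\perp$. Thus
every $F^r$ is Lagrangian. Let $D^r$ be the problem with the four-sheeted
seam $F^r$. An element of the kernel of its asymptotic operator has $\eta$
constant, hence $b=0$, hence $\xi=0$ and $a=0$. So $D^r$ is a homotopy of
Fredholm operators from $D^0=D\oplus D_1$ to $D^1=D'$, where $D_1$ is the
problem on the new strips with conditions $\Delta^\perp$ and $\Delta$.

Enlarging the domains by a finite-dimensional space of forms on the old
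patches, we may assume that $D$ is onto; the next proof is unaffected. The
lemma is a simple linear version of the estimates in \cite{isom}.

\begin{lemma}[Shrinking the strips]\label{lem:shrink}
For small $\delta$, the operator $D_1$ is invertible. Moreover every $D^r$ is
onto, and $L^2$-projection of $\xi$ is an isomorphism $\ker D^r\to\ker D$.
Hence the isomorphism $\det(D')\to\det(D)$ given by this projection is the
one induced by the homotopy $D^r$.
\end{lemma}

\begin{proof}
Let $(\xi,\eta)\in\ker D^r$. Norms are $L^2$ unless marked, a subscript
$\partial$ refers to the boundary of the old patches, and constants are
independent of $r$ and $\delta$. The energy identity has boundary integrand
$\omega(\zeta,\nabla_s\zeta)$, where $\zeta$ is the tuple of boundary values
along a seam. This is $O(|\zeta|^2)$ because the conditions are Lagrangian,
and it vanishes at $t=\delta$ for a connection pulled back from $E_1$. So
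\[
 \|\nabla\xi\|^2+\|\nabla\eta\|^2\le
 C\bigl(\|\xi\|^2+\|\eta\|^2+\|\xi\|_\partial^2+\|\eta(\cdot,0)\|^2\bigr).
\]
Since $b(s,\delta)=0$, we have $\|b(\cdot,0)\|\le\sqrt\delta\,\|\nabla\eta\|$.
By \eqref{eq:Fr}, $|a|\le C(|\xi|+|b|)$ at $t=0$. Therefore
$\|\eta\|^2+\|\eta(\cdot,0)\|^2\le C(\|\xi\|_\partial^2+\delta\|\nabla\eta\|^2)$.
Together with the trace inequality
$\|\xi\|_\partial^2\le C\|\xi\|\,\|\xi\|_{H^1}$ this gives, for small
$\delta$,
\[
 \|\xi\|_{H^1}+\|\eta\|_{H^1}\le C\|\xi\| .
\]
Suppose that $\xi\perp\ker D$. Then $\xi=D^*\vartheta$, where $\vartheta$
satisfies the adjoint boundary condition and $\|\vartheta\|_{H^1}\le C\|\xi\|$.
Integrating $\langle\xi,D^*\vartheta\rangle$ by parts leaves only a boundary
term. It involves only the component of $\xi$ normal to $F_{02}$, which is
$O(|b|)$ by \eqref{eq:Fr}. Hence
\[
 \|\xi\|^2\le C\|b(\cdot,0)\|\,\|\vartheta\|_{H^1}\le C\sqrt\delta\,\|\xi\|^2 ,
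\]
and $(\xi,\eta)=0$ for small $\delta$. So the projection is injective.

Taking $r=0$ shows that $D_1$ is injective. It deforms to a translation
invariant operator, so it has index zero and is invertible. Thus
$\Ind D^r=\dim\ker D\ge\dim\ker D^r$. It follows that $D^r$ is onto and that
the projection is an isomorphism, which depends continuously on $r$.
\end{proof}

We match the orientation data as in \cite{orient}. Let $F_{01}$, $\Delta$,
$F_{12}$ be relatively spin, with $\Delta$ oriented as $E_1$, and give
$\Delta^\perp\cong\Delta$ the same structure. Give $F_{02}$ the orientation
and relative spin structure for which the isomorphism $F^0\cong F^1$ in
\eqref{eq:Fr} preserves them. Order the old patches in the same way in
$\ul S$ and $\ul S'$.

An end of $D_1$ has one of finitely many types, according to the order and
colors of its two strips. For each type fix a cap and its orientation once
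and for all in $\C^{n_1}$. Transfer them to $D_1$ by a unitary basis of
$E_1$, using the same frame and lift for $\Delta^\perp$ as for $\Delta$. An
orientation of an end $e'$ of $\ul S'$ is also one for $D^1$, by summing the
data for $F_{01}$ and $F_{12}$; this changes neither the letters nor the
defect. We say that orientations of $e'$ and of the end $e$ of $\ul S$
\emph{correspond} if the first deforms, along $D^r$, to the sum of the second
and the fixed one. In particular $d^-_{e'}=d_e^-d_{1,e}^-$, where the
subscript $1$ refers to all the new strips at $e'$.

Any orientation of $e'$ that uses the fixed data on the new strips and on
$\Delta$ corresponds to one of $e$. Indeed, transport it to $r=0$, and split
the frame and the path using that $GL^+(\R^N)$ is connected and that
$\pi_1GL_l(\C)\to\pi_1GL_N(\C)$ is onto for $1\le l\le N$. Other orientations
of $e'$ are covered by Remark~\ref{rem:compare}(a).

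\begin{proposition}[Signs for composition]\label{prop:compose}
For corresponding orientations of the ends, the isomorphism
$\det(D')\to\det(D)$ has sign $\eps_K\,\eps_\Gamma\,\eps_+\,\eps_1$, defined
as follows.
\begin{enumerate}
\item $\eps_\Gamma=\prod_{e\text{\rm\ incoming}}\pi_e$, where $\pi_e$ is the
Koszul sign for moving the new strips of $e'$ to the end of its list, each
strip having the parity of its rank.
\item $\eps_+=\prod_{e\text{\rm\ outgoing}}(-1)^{\Ind D_e^-\cdot\Ind D_{1,e}^+}$.
\item In the word of $D'$ replace $\gamma_{e'}$ by $\gamma_e\gamma_{1,e}$ and
$d^\pm_{e'}$ by $d_e^\pm d_{1,e}^\pm$. Then $\eps_K$ is the Koszul sign for
moving the letters of $D_1$ to the right, into a fixed order.
\item $\eps_1$ compares the resulting word for $D_1$ with the canonical
orientation. It depends only on $n_1$ and on how the new strips meet the
ends.
\end{enumerate}
For quilted strips with patches ordered by position, the total sign is $+1$.
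\end{proposition}

\begin{proof}
By Lemma~\ref{lem:shrink} and Proposition~\ref{prop:orient} we may compute at
$r=0$, with a frame that is a sum of frames for $D$ and $D_1$. Frame $\Delta$
and $\Delta^\perp$ by one unitary trivialization of $E_1$ extending the bases
on the ends. Their contributions to the defect are equal and cancel. The new
patches close off to disks, so they do not contribute to $\nu$. Thus $D^0$
and $D$ have the same prefactor.

By definition $\gamma_{e'}=\pi_e\gamma_e\gamma_{1,e}$, with $\gamma_{1,e}$
even. Comparing \eqref{eq:compat} for $e'$, for $e$ and for $D_1$ gives
\[
 d^+_{e'}\,d_e^-d_{1,e}^-=\pi_e\,d_e^+d_e^-\,d_{1,e}^+d_{1,e}^-,
 \qquad\text{so}\qquad
 d^+_{e'}=\pi_e(-1)^{|d_e^-||d_{1,e}^+|}\,d_e^+d_{1,e}^+ .
\]
Substituting in \eqref{eq:word} produces $\eps_\Gamma\eps_+$, since $\pi_e$
occurs twice at an outgoing end. Separating the letters of $D$ and $D_1$
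produces $\eps_K\eps_1$. In our trivialization of $E_1$, scaling away the
zeroth order term deforms $D_1$ to a fixed operator with constant frames and
fixed caps. It stays invertible by Lemma~\ref{lem:shrink}. This proves the
claim about $\eps_1$.

For a quilted strip, write the word as $d'^-\gamma'\cc'\gamma'd'^+$. The
subword $\gamma'\cc'$ is a product of even pairs, one for each patch, so it
equals $(\gamma\cc)(\gamma_1\cc_1)$. At the outgoing end
$|d^-|=|\gamma d^+|$, so the formulas above give
$\gamma'd'^+=(\gamma_1d_1^+)(\gamma d^+)$. The word is therefore
\[
 d^-\,\bigl[d_1^-\gamma_1\cc_1\gamma_1d_1^+\bigr]\,\gamma\,\cc\,\gamma\,d^+ .
\]
The bracket is even, and is the canonical orientation of $D_1$ by
Corollary~\ref{cor:signs}(\ref{item:strips}).
\end{proof}

\section{Orientations for moduli of pseudoholomorphic quilts}

\subsection{Geometric composition}

Let $\ul S'$ contain strips labelled $M_1$ with seams $L_{01}$,
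$\Delta_{M_1}$, $L_{12}$, and let $\ul S$ have instead the seam
$L_{01}\circ L_{12}$, which we assume transverse and embedded. Assume, as in
\cite{orient}, that the manifolds are compact and monotone with the same
constant, and that all Lagrangian labels are admissible, so that the Floer
complexes and relative invariants are defined.

We quote the strip shrinking theorem: \cite[Section 3]{isom}, especially
Theorem 3.1.1 and its proof, and \cite[Section 5]{quilts} for general quilts.
For suitable perturbation data, with no Hamiltonian term on the new strips,
and for small $\delta$, the generators for $\ul S$ and $\ul S'$ correspond
bijectively. So do the isolated quilts and the isolated Floer trajectories.
The solution $u^\delta$ corresponding to $u$ is found by the implicit
function theorem, starting from the extension $\hat u$ of $u$ that is
constant across the new strips. It lies in a ball around $\hat u$ on which
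the linearized operators are invertible on the slice of sections whose
restriction to the old patches is orthogonal to $\ker D_u$. On the old
patches $u^\delta\to u$ in $H^2$.

\begin{proposition}[Composition over the integers]\label{prop:collapse}
For corresponding orientations of the ends, the bijections of generators are
isomorphisms of the Floer complexes over $\Z$. They intertwine the relative
invariants of $\ul S'$ and $\ul S$ up to the signs of
Proposition~\ref{prop:compose}.
\end{proposition}

\begin{proof}
The linearized operator at $\hat u$ is an operator $D'$ as in
Section~\ref{sec:compose}, with $D=D_u$. Along the segment from $\hat u$ to
$u^\delta$ the linearized operators are onto, and their kernels project
isomorphically to $\ker D_u$. By continuity of the orientations and
Lemma~\ref{lem:shrink}, the projection $\det(D_{u^\delta})\to\det(D_u)$ has
the sign of Proposition~\ref{prop:compose}. For an isolated quilt both
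operators are invertible, so this is the ratio of the signs with which
$u^\delta$ and $u$ are counted. For a trajectory the same holds, because
$\partial_su^\delta$ projects to a positive multiple of $\partial_su$, and in
this case the ratio is $+1$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $u\in\M(\ul M,\ul L,\ul x)$, the operator $D_u$ is a problem as in
Example~\ref{ex:quilt}, and the relative spin structures on $\ul L$ pull back
to it. Its ends depend only on $\ul x$, so we may orient them independently
of $u$. By Proposition~\ref{prop:orient} the orientation $o(D_u)$ is
continuous in $u$. By regularity it orients $T_u\M=\ker D_u$. The gluing
signs are given by Theorem~\ref{thm:glue} and Corollary~\ref{cor:signs}, and
those for composition by Propositions~\ref{prop:compose}
and~\ref{prop:collapse}.
\end{proof}

\end{document}
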